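# A Dichotomy and Tight Lower Bounds for the $H$-free Graph Sandwich Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $H$, the $H$-free Sandwich problem takes two graphs $G_1\subseteq G_2$ on the same vertices and asks for a graph between them with no induced copy of $H$. We determine its complexity for every $H$. Polynomial algorithms are known when $H$ or its complement is a complete graph, a complete graph minus an edge, $P_4$ or the paw. We prove that the problem is NP-complete for all other graphs $H$. In each of these cases exhaustive search is essentially optimal: under the Exponential Time Hypothesis, no algorithm runs in time $2^{o(k)}\cdot|V(G_1)|^{O(1)}$, where $k=|E(G_2)\setminus E(G_1)|$.

## 1 Introduction

Sandwich problems ask whether a partially specified graph can be completed so that it has a given property. Some pairs of vertices must be edges, some must be non-edges, and the rest may be chosen freely. Golumbic, Kaplan and Shamir [12] introduced these problems as a generalization of recognition problems, motivated by applications such as physical mapping of DNA and temporal reasoning.

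This paper concerns the property of having no induced copy of a fixed graph $H$. The complexity of $H$-free Sandwich has been found for individual graphs and for several families, but we know of no earlier classification that covers even all graphs on five vertices. We give the full classification. The problem is NP-complete unless $H$ or its complement is a complete graph, a complete graph minus an edge, $P_4$ or the paw. Under the Exponential Time Hypothesis (ETH), none of the NP-complete cases can be solved in time subexponential in the number of free pairs.

We build on the method of Aravind, Sandeep and Sivadasan [2] for edge modification problems. They shrink $H$ by complementing it and deleting its vertices of minimum degree, and show that hardness passes from the smaller graph back to $H$. The sandwich problem has no budget, and their base cases $P_3$, $P_4$, the diamond and the complete graphs are all tractable for it. The shrinking must therefore stop earlier, and new base cases are needed. Our main ingredient is a single reduction for a large class of graphs with a vertex of degree two. Together with the known result for 3-connected graphs, it leaves just six graphs up to complementation, which we treat directly.

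**Related Work:** Golumbic, Kaplan and Shamir [12] solved $P_4$-free Sandwich in polynomial time. Dantas, de Figueiredo, da Silva and Teixeira [7] did the same for $K_r-e$ and proved NP-completeness for cycles of length at least four. Lin and Vekselman [14] recently gave a faster algorithm for $K_r-e$. Dantas, de Figueiredo, Maffray and Teixeira [8] showed that the paw is tractable while the claw and the bull are NP-complete, which finished the graphs on at most four vertices. De Figueiredo and Spirkl [10] proved NP-completeness for paths on at least five vertices.

The broadest earlier result is due to Bliznets, Cygan, Komosa and Pilipczuk [5], who proved NP-completeness for every 3-connected graph with at least two non-edges; see also [9]. Pairs of forbidden graphs on four vertices are studied in [1], and connections with constraint satisfaction in [3, 6]. Marx and Sandeep [15] combined the method of [2] with 3-connectivity, finer deletion rules and a computer search to reduce a kernelization conjecture to finitely many graphs. Belova and Bliznets [4] obtained a similar reduction for approximation. We follow [15] in driving $H$ or its complement towards 3-connectivity, but use no computer search.

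**Outline of the Paper:** Section 2 fixes notation and proves the reduction that shrinks $H$. Section 3 identifies the graphs at which the shrinking stops, proves that they are hard, and derives the dichotomy. Section 4 records two consequences.

## 2 Preliminaries and Basic Tools

**Graphs:** Graphs are finite and simple. We write $\overline H$ for the complement, $\cup$ for disjoint union and $+$ for join. A *copy* of $H$ in a graph is always induced. The minimum degree of $H$ is $\delta(H)$. The sets of vertices of minimum and maximum degree are $L(H)$ and $U(H)$, or simply $L$ and $U$. *Twins* are vertices with equal open neighborhoods, and *true twins* have equal closed neighborhoods. A *near-clique* is a graph with at most one non-edge. Cycle spaces are taken over $\mathbb F_2$; that of a chordal graph is spanned by its triangles.

We use the following small graphs.

| Name | Description |
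|---|---|
| claw | $K_{1,3}$ |
| paw | $K_1+(K_2\cup K_1)$ |
| diamond | $K_4-e$ |
| dart | $K_1+(P_3\cup K_1)$ |
| cricket | $K_1+(K_2\cup 2K_1)$ |
| fork | a claw with one edge subdivided |
| bull | a triangle with a leaf attached to each of two vertices |
| $J$ | a diamond with a leaf attached to each vertex of degree three |

Let $\mathcal Y$ consist of the near-cliques, $P_4$, the paw, and the complements of these graphs. The following facts are immediate.

**Observation 2.1.**

1. $\mathcal Y$ is closed under complements and induced subgraphs. Its members are chordal, $2K_2$-free and claw-free.
2. A connected member of $\mathcal Y$ is a near-clique, $P_4$ or the paw, so it has diameter at most three. A disconnected member has at most one edge or is $P_3\cup K_1$, so it has an isolated vertex.
3. A graph outside $\mathcal Y$ has at least four vertices, two edges and two non-edges.

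A *separation* of *order* $|S|$ is a partition $(A,S,B)$ of the vertices such that $A$ and $B$ are nonempty and no edge joins them. For $j\in\{1,2\}$, a graph on at least four vertices that is not $(j+1)$-connected has a separation of order exactly $j$.

**Observation 2.2.** Let $(A,S,B)$ be a separation of $H$ and $(C,T,D)$ a separation of $\overline H$. Then one of $A,B$ is contained in $T$, or one of $C,D$ is contained in $S$.

*Proof.* Otherwise $W=(A\cup B)\cap(C\cup D)$ meets all four sets. Then $H[W]$ and its complement are both disconnected, which is impossible. ∎

**Sandwiches:** An *instance* $I$ is a vertex set in which each pair is *forced*, *optional* or *forbidden*. Its parameter $k$ is the number of optional pairs. A *realization* is a graph on these vertices that contains every forced pair and no forbidden pair. $H$-free Sandwich asks whether $I$ has an $H$-free realization, and it belongs to NP. In our constructions, added edges are forced and unmentioned pairs are forbidden, unless we say otherwise.

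**Technique for Proving Lower Bounds:** Call $H$ *hard* if there is a polynomial time reduction from 3-SAT to $H$-free Sandwich in which $k$ is linear in the number of variables and clauses. The problem is then NP-complete. By the sparsification lemma [13], it also has no $2^{o(k)}\cdot|I|^{O(1)}$ time algorithm unless ETH fails. Exchanging forced and forbidden pairs gives the next proposition.

**Proposition 2.3.** $H$ is hard if and only if $\overline H$ is hard.

**Proposition 2.4 ([7, 8, 12]).** $H$-free Sandwich is solvable in polynomial time for every $H\in\mathcal Y$.

For a near-clique, one starts from the forced edges and keeps adding the missing edge of a copy of $H$, rejecting if this is impossible. The algorithms for $P_4$ and the paw are in [12] and [8].

We reduce from two standard problems. Call a CNF formula *tidy* if each clause has two or three literals on distinct variables, each variable occurs twice positively and once negatively, and any two clauses share at most one variable.

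**Proposition 2.5.** 3-SAT reduces in polynomial time, with linear growth in size, to (i) 3-coloring of triangle-free graphs and (ii) satisfiability of tidy formulas.

*Proof.* (i) The usual reduction to 3-coloring [11] has linear size. Delete an edge $pq$ from the Grötzsch graph, which is triangle-free and 4-critical. The result is 3-colorable, and every 3-coloring gives $p$ and $q$ the same color. Replace each edge $uv$ of the input by this gadget, identifying $p$ with $u$ and joining $q$ to $v$.

(ii) We follow Tovey [16]. Assume that every clause has three distinct variables, and repeat each clause three times. Replace the $r\ge3$ occurrences of each variable by new variables $x_1,\dots,x_r$, and add the clauses $\neg x_i\vee x_{i+1}$ cyclically. Finally, negate the variables that occur twice negatively. ∎

### 2.1 Basic Tools

The degree reduction of [2] deletes all of $L(H)$. In the spirit of the refinements in [15], we delete only part of it. For a non-regular graph $H$, define $X(H)\subseteq L$ as follows.

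- If $H[L]$ has an edge, $X(H)$ is the union of the components of $H[L]$ with the most vertices.
- If $L$ is independent, $X(H)$ contains exactly one vertex from each class of twins in $L$.

Put $H^-=H-X(H)$. Exchanging two twins is an automorphism, so $H^-$ is well defined up to isomorphism.

**Construction 1.** The input is an instance $I'$ and a non-regular graph $H$.

- If $H[L]$ has an edge, then for each injection $\varphi:V(H^-)\to V(I')$ add a new copy of $H[X(H)]$, called a *branch*. Join it to the image of $\varphi$ as $X(H)$ is joined to $H^-$.
- If $L$ is independent, then for each set of $\delta(H)$ vertices of $I'$ add one new vertex with that neighborhood.

The resulting instance $I$ has the same optional pairs as $I'$.

**Lemma 2.6.** If $H$ is non-regular and $H^-$ is hard, then $H$ is hard.

*Proof.* Let $G$ be a realization of $I$ and $G'$ its restriction to $V(I')$. It suffices to show that $G$ contains $H$ exactly when $G'$ contains $H^-$.

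A copy of $H^-$ in $G'$ extends to a copy of $H$. In the first case we add its branch. In the second case the vertices of $X(H)$ have distinct neighborhoods inside $H^-$, and we add the corresponding new vertices.

Conversely, let $H_0$ be a copy of $H$ in $G$. Every new vertex has degree $\delta(H)$ in $G$. Hence a new vertex of $H_0$ lies in $L(H_0)$, and all its neighbors belong to $H_0$.

In the first case, $H_0$ therefore contains the whole component of the branch containing that vertex. By its size, this component is a largest component of $H_0[L(H_0)]$. In the second case, no two new vertices of $H_0$ are twins in $H_0$. In both cases we may take $X(H_0)$ to include all new vertices of $H_0$, so $G'$ contains $H^-$. ∎

## 3 $H$-free Sandwich

In this section we prove that every graph outside $\mathcal Y$ is hard. We use one known result, the first lemma of Section 3.1 of [5]. It gives a reduction from 3-SAT with linearly many forced and optional pairs.

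**Proposition 3.1 ([5]).** Every 3-connected graph with at least two non-edges is hard.

The following procedure adapts the churning procedures of [2].

> **Sandwich-Churn($H$)**, for a graph $H\notin\mathcal Y$.
>
> Step 1: If $H$ is regular, return $H$.
>
> Step 2: If $H^-\notin\mathcal Y$, replace $H$ by $H^-$ and restart.
>
> Step 3: If $(\overline H)^-\notin\mathcal Y$, replace $H$ by $(\overline H)^-$ and restart.
>
> Step 4: Return $H$.

Call $H\notin\mathcal Y$ *reduced* if it is regular or both $H^-$ and $(\overline H)^-$ belong to $\mathcal Y$. The procedure returns a reduced graph, and the complement of a reduced graph is reduced.

**Observation 3.2.** Let $H$ be reduced and non-regular. Then $H-U\in\mathcal Y$. If a component of $H[L]$ has an edge, then its vertex set is $X(H)$.

*Proof.* The first claim follows from $X(\overline H)\subseteq U$. Since $H[L]$ is an induced subgraph of $H-U$, it is $2K_2$-free. So at most one of its components has an edge. ∎

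Call $H$ an *ear graph* if it is 2-connected and has a vertex $x$ of degree two with the following property: if $g$ is the length of a shortest cycle through $x$, then the cycles of length at most $g$ span the cycle space of $H$.

The next three lemmas describe the reduced graphs. In their proofs, $n=|V(H)|$.

**Lemma 3.3.** Let $H$ be reduced and 2-connected with $\delta(H)=2$. Then $H$ is an ear graph or $\overline H$ is 3-connected.

*Proof.* If $H$ is regular, it is a cycle and hence an ear graph. Otherwise put $X=X(H)$. Since $H^-\in\mathcal Y$, triangles span the cycle space of $H^-$.

*Case 1: $H[L]$ has an edge.* Then $X$ induces a path of vertices of degree two, and every cycle meeting $X$ uses all edges incident with $X$. A shortest such cycle and the triangles of $H^-$ span the cycle space of $H$. So $H$ is an ear graph.

*Case 2: $L$ is independent and $H^-$ is connected.* Let $x\in X$ have neighbors $a,b$. Some shortest $a$–$b$ path of $H-x$ lies in $H^-$. This is clear if the distance is one. If it is two, a middle vertex in $X$ would be a twin of $x$. If it is larger, we use that $H^-$ has diameter at most three.

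Thus some shortest cycle $Q_x$ through $x$ has no other vertex in $X$. The cycles $Q_x$ and the triangles of $H^-$ span the cycle space of $H$. Choosing $x$ with $Q_x$ longest shows that $H$ is an ear graph.

*Case 3: $L$ is independent and $H^-$ is disconnected.* Let $w$ be isolated in $H^-$. Its neighbors lie in $X$, so $w\notin L$, and $w$ has three neighbors $x_1,x_2,x_3\in X$. Their other neighbors $y_1,y_2,y_3$ are distinct vertices of $H^-$, since $X$ contains no twins. In particular, $n\ge7$.

The graph $H^-$ is a forest with at most one $P_3$. A 4-cycle of $H$ cannot have two vertices in $X$, as they would be twins. So it consists of that $P_3$ and the unique vertex of $X$ adjacent to its ends. Hence $H$ has at most one 4-cycle.

Suppose that $\overline H$ has a separation $(C,T,D)$ of order two. Then $C$ is complete to $D$ in $H$, and $|C|+|D|\ge5$. As $H$ has no $K_{2,3}$ subgraph, one of $C,D$ is a single vertex $v$. This vertex has at most two non-neighbors, so $v\notin X$. But $w$ misses $y_1,y_2,y_3$, and every other vertex of $H^-$ misses $w$ and at least two of the $x_i$. This contradiction shows that $\overline H$ is 3-connected. ∎

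**Lemma 3.4.** If $H$ is reduced and 2-connected, then $H$ or $\overline H$ is 3-connected or an ear graph.

*Proof.* Suppose not. By Lemma 3.3, $\delta(H)\ge3$. Take a separation $(A,S,B)$ of $H$ with $S=\{s,t\}$. Every vertex of $A\cup B$ has a neighbor on its own side. Hence $|A|,|B|\ge2$ and $H-S$ contains $2K_2$, so $H-S\notin\mathcal Y$.

We claim that $\overline H$ is 2-connected. It contains the complete bipartite graph between $A$ and $B$, which is 2-connected. If $\delta(\overline H)\le1$, then $H$ is non-regular and $U\subseteq S$, contrary to Observation 3.2. So $s$ and $t$ have degree at least two in $\overline H$.

Adding $s$ and $t$ therefore preserves 2-connectivity, unless in $\overline H$ they are adjacent and have the same single neighbor in $A\cup B$. That neighbor would have degree at least four in $\overline H$. Observation 3.2 would then give $X(\overline H)=S$, and so $H-S\in\mathcal Y$. This proves the claim.

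The first paragraph now applies to $\overline H$. It gives a separation $(C,T,D)$ of $\overline H$ of order two with $|C|,|D|\ge2$ and $H-T\notin\mathcal Y$. By Observation 2.2 and symmetry, we may assume $A=T$.

In $H$, the set $A$ then consists of two adjacent vertices of degree three, both complete to $S$. Each vertex of $S$ also has two neighbors in $C\cup D$, so its degree is at least four. Thus $T$ is a component of $H[L]$ with an edge. Hence $H-T=H^-\in\mathcal Y$, a contradiction. ∎

**Lemma 3.5.** If $H$ is reduced and neither $H$ nor $\overline H$ is 2-connected, then $H$ or $\overline H$ is the claw, the dart, the cricket, the fork, the bull or $J$.

*Proof.* Suppose first that $H$ or $\overline H$ has a universal vertex, say $u$ is universal in $H$. The set $X(\overline H)$ is one isolated vertex, so $H-u\in\mathcal Y$. Also $H-u$ is disconnected, because $H$ is not 2-connected.

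If $H-u=P_3\cup K_1$, then $H$ is the dart. Otherwise $H-u$ is $jK_1$ with $j\ge3$, or $K_2\cup jK_1$ with $j\ge2$. The graph $H^-$ arises by deleting one leaf, and it is claw-free. Hence $H$ is the claw or the cricket.

Now assume that $H$ has no universal or isolated vertex. Take separations $(A,\{s\},B)$ of $H$ and $(C,\{t\},D)$ of $\overline H$. By Observation 2.2 and symmetry, assume $A=\{t\}$ and $s\in C$. Then $t$ is a leaf adjacent to $s$, and $H-t$ is the join of $H[C]$ and $H[D]$. As $s$ is not universal, $|C|\ge2$. The graph $H$ is connected and non-regular, and $L$ is its independent set of leaves.

*Case 1: $t$ is the only leaf.* Then $H-t\in\mathcal Y$ is a join in which $s$ is not universal. If it is the paw, its leaf must be $s$. This gives $H-U=2K_2$, a contradiction.

So $H-t=K_m-e$ with $s$ an end of $e$, and $m\ge4$ because $H\ne P_4$. Now $\overline H$ is $K_{1,m-1}$ with one edge subdivided, and $(\overline H)^-=K_{1,m-2}$. Hence $m=4$ and $\overline H$ is the fork.

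*Case 2: there is another leaf $\ell$.* Then $\ell\in C\setminus\{s\}$ and $D=\{d\}$. All leaves other than $t$ are adjacent to $d$, so $H^-=H-\{t,\ell\}$. The vertex $d$ has degree $n-2$, and every vertex other than $d$ and $s$ has smaller degree.

Suppose $U=\{d\}$. The graph $H-d\in\mathcal Y$ has the edge $st$ and the isolated vertex $\ell$. It is not $P_3\cup K_1$, for then $s$ would have degree $3=n-2$. So $st$ is its only edge, and $H^-=K_{1,n-3}$. Hence $n\le5$, and since $H\ne P_4$, it is the fork.

Suppose $U=\{d,s\}$, and put $R=V(H)\setminus\{d,s,t,\ell\}$. Since $H-U=H[R]\cup2K_1$ lies in $\mathcal Y$, the graph $H[R]$ has at most one edge. Since $H^-\in\mathcal Y$ has two universal vertices, it is a near-clique, so $H[R]$ has at most one non-edge. Therefore $|R|\le2$, and $R\neq\emptyset$ because $H\ne P_4$. According as $H[R]$ is $K_1$, $2K_1$ or $K_2$, the graph $H$ is the bull, $J$ or $\overline J$. ∎

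The ear graphs and these six graphs are the subject of the next three subsections.

### 3.1 Handling ear graphs

Fix an ear graph $H$ with at least two non-edges, and let $x$ and $g\ge3$ be as in the definition. Let $a,b$ be the neighbors of $x$. Their distance in $H-x$ is $g-2$. Call a cycle *short* if its length is at most $g$.

**Observation 3.6.** Let $G$ be the union of edge-disjoint $H$-free subgraphs, called *pieces*. If every short cycle of $G$ lies in one piece, then $G$ is $H$-free.

*Proof.* Consider a copy of $H$ in $G$. Each of its cycles is a sum of short cycles, so the edges of that cycle in any one piece form a subgraph with all degrees even. Hence the cycle lies in one piece. Any two edges of $H$ lie on a common cycle, so the whole copy lies in one piece, a contradiction. ∎

A *selector* is an instance with three distinct optional pairs $f_1,f_2,f_3$, its *terminals*, such that:

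- (S1) every $H$-free realization contains a terminal;
- (S2) for each $i$, some $H$-free realization contains $f_i$ and no other terminal.

**Lemma 3.7.** A selector exists.

*Proof.* If $H$ has at least three non-edges, take $H$ and make three of them optional. Otherwise $x$ has at most two non-neighbors, so $H$ has four or five vertices. It is then $C_4$ or $K_2+(K_2\cup K_1)$.

For $C_4$, take a cycle $pqrs$ and a path $puvr$. Make $pr,qs,pv,ur$ optional, with terminals $qs,pv,ur$. If no terminal is present, then $pqrs$ or $puvr$ is an induced cycle, depending on $pr$. The choices $\{qs\}$, $\{pr,pv\}$ and $\{pr,ur\}$ give $C_4$-free realizations.

For $K_2+(K_2\cup K_1)$, join two adjacent vertices to $w_0,w_1,w_2,w_3$. Force $w_0w_3$, make the other five pairs $w_iw_j$ optional, and let $f_i=w_{i-1}w_i$. In an $H$-free realization the $w_i$ contain no $K_2\cup K_1$, so non-adjacency among them is transitive. This gives (S1).

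For (S2), put on the $w_j$ the complete bipartite graph with sides $\{w_0,\dots,w_{i-1}\}$ and $\{w_i,\dots,w_3\}$. The realization is complete multipartite and hence $H$-free. ∎

We next move the terminals apart, as the connector chains of [5] do for 3-connected graphs. Distances in an instance are measured in the graph of its forced and optional pairs.

**Construction 2.** The input is a selector with a terminal $uv$.

- Add a copy $N$ of $H$ in which $u$ plays $x$, the vertex $v$ plays $a$, and all other vertices are new. Let $w$ play $b$. Keep $uv$ optional and make $uw$ optional.
- Choose two non-edges $e,f$ of $H$. Add a copy $P$ of $H$ in which $e$ is identified with $uw$, in such a way that $u\notin f$, and all other vertices are new. Make $f$ optional.

The pair $f$ replaces $uv$ as a terminal.

**Lemma 3.8.** There is a selector whose terminals are pairwise at distance more than $g$.

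*Proof.* We first show that Construction 2 returns a selector. If an $H$-free realization contains $uv$, then it omits $uw$ because of $N$. It then contains $f$ because of $P$. This gives (S1).

For (S2), take an $H$-free realization $G_0$ of the old selector. Extend it by choosing $f$ if $uv$ is present, and $uw$ otherwise. Use as pieces $G_0$, $N-u$ and the realization of $P$, which is $H$ with one added edge. All three are $H$-free.

The pieces meet pairwise in the single vertices $v$, $w$ and $u$. A cycle that does not lie in one piece thus consists of a $u$–$v$ path in $G_0$, a $v$–$w$ path in $N-u$ and a $w$–$u$ path in $P$. The second path has length at least $g-2$. The other two have total length at least three, as $uv$ and $uw$ are not both edges. So the cycle is not short, and Observation 3.6 gives (S2).

The new vertices are attached only through the optional pair $uv$, so old distances do not decrease. Both ends of $f$ are new, so $f$ is farther than $uv$ from each other terminal. Applying the construction $g+1$ times to each terminal proves the lemma. ∎

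Fix such a selector and write its terminals as $z_it_i$.

**Construction 3.** The input is a triangle-free graph $F$.

- For each $v\in V(F)$ take a copy $S_v$ of the selector. The copies share $z_1,z_2,z_3$ and are otherwise disjoint. Let $v_i$ be the copy of $t_i$ in $S_v$.
- For each $uv\in E(F)$ and $i\in\{1,2,3\}$ add a *link*: a copy of $H-x$ in which $u_i$ plays $a$, the vertex $v_i$ plays $b$, and all other vertices are new.

**Lemma 3.9.** Every ear graph with at least two non-edges is hard.

*Proof.* Construction 3 creates $O(|V(F)|)$ optional pairs. We show that it has an $H$-free realization exactly when $F$ is 3-colorable.

Given an $H$-free realization, give each $v$ a color $i$ for which $z_iv_i$ is an edge. This is possible by (S1). If adjacent vertices $u,v$ both had color $i$, then $z_i$ and their $i$-th link would induce $H$.

Conversely, take a proper 3-coloring. Realize each $S_v$ by (S2) with the terminal given by the color of $v$. Use the selectors and the links as pieces; they are $H$-free. By Observation 3.6, it suffices to rule out a short cycle that does not lie in one piece.

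Split such a cycle into maximal subpaths within single pieces, called *segments*. The ends of segments are among the vertices $z_i$ and $v_i$. By Lemma 3.8, all these ends have the same index $i$. So a selector segment joins $z_i$ to some $v_i$. A link segment joins $u_i$ to $v_i$ for some $uv\in E(F)$, and has length at least $g-2$.

If there is no selector segment, the link segments trace a cycle of $F$. There are then at least four of them, and the length is at least $4(g-2)>g$.

Otherwise there are exactly two selector segments. They meet at $z_i$ and lie in distinct selectors $S_u,S_v$, so there is also a link segment. With two or more link segments, the length is at least $2+2(g-2)>g$. With exactly one, $uv$ is an edge of $F$, so $z_iu_i$ and $z_iv_i$ are not both edges. The length is then at least $3+(g-2)>g$. In every case the cycle is not short. ∎

### 3.2 Handling the claw, the dart, the cricket and $J$

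**Lemma 3.10.** The claw, the dart and the cricket are hard.

*Proof.* We treat their complements $K_3\cup K_1$, $\text{paw}\cup K_1$ and $\text{diamond}\cup K_1$. Let $F$ be a triangle-free graph.

For the first two, add to $F$ a triangle $z_1z_2z_3$ and a leaf $d_i$ at each $z_i$. Make all pairs $vz_i$ with $v\in V(F)$ optional. Given a proper 3-coloring, join each $v$ to the $z_i$ of its color. The only triangle is then $z_1z_2z_3$, and it dominates the graph. So the realization contains neither $K_3\cup K_1$ nor $\text{paw}\cup K_1$.

Conversely, a realization that avoids either of these graphs avoids $\text{paw}\cup K_1$. Each $v\in V(F)$ is then adjacent to some $z_i$, because $\{z_1,z_2,z_3,d_1\}$ induces a paw. If both ends of $uv\in E(F)$ were adjacent to $z_i$, then $d_j$, for $j\ne i$, would miss the paw on $\{u,v,z_i,d_i\}$. So $F$ is 3-colorable.

For $\text{diamond}\cup K_1$, add to $F$ a diamond on $z_0,z_1,z_2,z_3$, called the *core*, and a leaf $d$ at $z_0$. For each $uv\in E(F)$ add a vertex $w_{uv}$ adjacent to $u$, $v$ and $z_0$. Make all pairs $vz_i$ with $v\in V(F)$ and $i\ge1$ optional.

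Realize a proper 3-coloring as before. Each vertex outside the core has exactly one neighbor in it, and adjacent outside vertices have different ones. So the only triangles not contained in the core are the edge-disjoint triangles $uvw_{uv}$. The core is thus the only diamond, and it is dominating.

Conversely, in a realization without $\text{diamond}\cup K_1$, each $v\in V(F)$ is adjacent to some $z_i$ with $i\ge1$. If both ends of $uv\in E(F)$ were adjacent to $z_i$, then $d$ would miss the diamond on $\{z_i,u,v,w_{uv}\}$. So $F$ is 3-colorable. ∎

The next proof borrows from [2] the device of making the new vertices mutually adjacent.

**Lemma 3.11.** $J$ is hard.

*Proof.* Given an instance of Dart-free Sandwich, add a new neighbor $v'$ to each vertex $v$, and make the new vertices a clique. Every dart on the old vertices extends to a copy of $J$.

Conversely, let $Z$ be the set of new vertices in a copy of $J$. It is a clique, so $|Z|\le3$, and its vertices have degree at most $|Z|$ in the copy. Thus $Z$ avoids the two vertices of degree four. The other four vertices of $J$ are independent, so $Z$ is empty or a single leaf. Hence the old vertices contain a dart. ∎

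### 3.3 Handling the fork and the bull

Both reductions start from a tidy formula. Indices are taken modulo three.

**Construction 4.** Create a vertex, called a *node*, for each variable and each clause. For each occurrence of a variable in a clause, create a *shared port* adjacent to these two nodes. Give each clause with two literals one further port, adjacent to its node. Every node $w$ now has three ports $p_1,p_2,p_3$. Each shared port $p$ of $w$ gets a *partner* $\pi_w(p)$:

- at a clause, $\pi_w(p_j)=p_{j+1}$;
- at a variable with negative occurrence $p_3$, we set $\pi_w(p_1)=p_2$ and $\pi_w(p_2)=\pi_w(p_3)=p_1$.

Attach a path $p\,r_p\,r'_p$ to each shared port $p$. For each node $w$ of $p$, let $q$ be the port of $w$ other than $p$ and $\pi_w(p)$. Make the pairs $p\pi_w(p)$, $r_pw$ and $r_pq$ optional, and also $r_pr_q$ if $q$ is shared.

**Lemma 3.12.** The fork is hard.

*Proof.* Construction 4 has linear size. Consider a fork-free realization.

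*Claim 1: at each node $w$, some pair $p\pi_w(p)$ is an edge.* Otherwise $w$ and its ports induce a claw. The second node of a shared port extends this claw to a fork.

*Claim 2: if $p$ has nodes $w,w'$, then $p\pi_w(p)$ and $p\pi_{w'}(p)$ are not both edges.* The two partners have no common node, so they are non-adjacent. Neither is adjacent to $r_p$ or $r'_p$. If both were adjacent to $p$, these five vertices would induce a fork.

Set a variable to false exactly when its pair $p_1p_2$ is an edge. By Claim 1, if the literal at a port $p$ is false, then $p$ is adjacent to its partner at the variable. Each clause has a shared port adjacent to its partner at the clause, and by Claim 2 the literal at that port is true.

Conversely, take a satisfying assignment. At each node $w$ *pick* one pair $p\pi_w(p)$, where the literal at $p$ is false if $w$ is a variable and true if $w$ is a clause. Every shared port $p$ has a node $w$ at which $p\pi_w(p)$ is not picked: the variable if its literal is true, and the clause otherwise.

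We build a graph $R$ whose edges are the vertices of the instance.

- The nodes become disjoint edges $w^+w^-$.
- A port of $w$ becomes an edge incident with $w^+$ if it is in the pair picked at $w$, and with $w^-$ otherwise. An unshared port gets a private second end.
- For each shared port $p$, choose a node $w$ at which $p\pi_w(p)$ is not picked. At the common end of $p$ and $w$, attach a pendant path with edges $r_p,r'_p$, in this order.

In the last step, $\pi_w(p)$ lies at the other end of $w$. Hence $r_p$ meets only $r'_p$, $p$, $w$, and possibly the third port $q$ and $r_q$. Two ports meet only if they form a picked pair. So the line graph of $R$ is a realization. It is claw-free and therefore fork-free. ∎

**Construction 5.** The *skeleton* has a vertex $b_v$ for each variable $v$ and three vertices $s_1,s_2,s_3$ for each clause, where $s_j$ represents the $j$-th literal if there is one.

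- If the $j$-th literal of a clause has variable $v$, force $s_{j+1}b_v$ and make $s_js_{j+1}$ and $s_jb_v$ optional. In a clause with two literals, force $s_3s_1$.
- Join every two vertices that represent opposite literals.
- Attach a path $u\,u'\,u''$ to each skeleton vertex $u$.
- For each occurrence of a literal, with the notation above, add a *guard* adjacent to $s_j$, $s_{j+1}$ and $b_v$.

Finally, consider the unspecified pairs formed by a guard and a vertex that is not of the form $u''$. Make such a pair optional if its distance in the instance built so far is at most three.

**Lemma 3.13.** The bull is hard.

*Proof.* All degrees in Construction 5 are bounded, so it has linearly many optional pairs.

Consider a bull-free realization. Its skeleton is triangle-free, since a triangle $uvw$ would form a bull with $u'$ and $v'$.

Let $y$ be a guard, attached to $s=s_j$, $a=s_{j+1}$ and $b=b_v$. If $y$ were adjacent to both $a'$ and $b'$, the triangle $yaa'$ would form a bull with $b'$ and $a''$. So $y$ misses some $c\in\{a',b'\}$. It follows that $sa$ or $sb$ is an edge, since otherwise the triangle $yab$ forms a bull with $s$ and $c$.

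Each clause omits an optional pair $s_js_{j+1}$ and therefore has the edge $s_jb_v$. Choose that literal. Two opposite chosen literals would form a triangle with $b_v$. So the chosen literals can all be made true.

Conversely, take a satisfying assignment and choose one true literal in each clause. For a chosen literal include $s_jb_v$ and omit $s_js_{j+1}$. For every other literal do the opposite. We check that the skeleton is triangle-free.

The vertices $b_v$ are pairwise non-adjacent. Two neighbors of $b_v$ in one clause are non-adjacent by our choice. Suppose two neighbors of $b_v$ in different clauses are adjacent. They represent opposite literals, and these are literals of $v$ because the clauses share only one variable. Both were then chosen, which is impossible.

Now consider a triangle of clause vertices. It does not lie in one clause. It cannot have exactly two vertices in one clause, since they would represent literals of the same variable. It cannot meet three clauses, since three literals cannot be pairwise opposite.

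So the skeleton with its attached paths is triangle-free. For each guard, exactly one of $s_{j+1},b_v$ is adjacent to $s_j$; call it the *host*. Add the guards one at a time, each as a true twin of its host. The bull has no true twins, so the graph stays bull-free.

Each guard receives its three forced edges. Every neighbor of a guard is its host, a neighbor of the host in the skeleton or an attached path, or a guard hosted by one of these. All the resulting edges are forced or optional, so we have a realization. ∎

NP-completeness for the claw and the bull was first proved in [8]. The proofs above also provide the linear bound on $k$.

### 3.4 Dichotomy Results

**Theorem 3.14.** $H$-free Sandwich is solvable in polynomial time if $H$ or $\overline H$ is a complete graph, a complete graph minus an edge, $P_4$ or the paw. For every other graph $H$ it is NP-complete, and it has no $2^{o(k)}\cdot|I|^{O(1)}$ time algorithm unless ETH fails.

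*Proof.* The first statement is Proposition 2.4. Let $H\notin\mathcal Y$, and let $H'$ be the reduced graph returned by Sandwich-Churn($H$). By Lemma 2.6 and Proposition 2.3, it suffices to show that $H'$ or $\overline{H'}$ is hard. Both have at least two non-edges.

By Lemmas 3.4 and 3.5, one of them is 3-connected, an ear graph, or one of the six graphs in Lemma 3.5. These cases are covered by Proposition 3.1, Lemma 3.9 and Lemmas 3.10–3.13, respectively. ∎

## 4 Concluding Remarks

Trying all realizations takes time $2^k\cdot|I|^{O(1)}$, so the lower bound in Theorem 3.14 is tight up to the constant in the exponent.

The theorem has two further consequences. First, since $\mathcal Y$ is closed under induced subgraphs, the list of NP-complete cases is closed under adding vertices to $H$. Second, for $H\notin\mathcal Y$, the weighted versions of $H$-free Edge Deletion, Completion and Editing with costs in $\{0,1\}$ cannot be approximated within any factor in polynomial time unless $\mathrm P=\mathrm{NP}$. To see this, give cost zero exactly to the optional pairs. Start from the largest realization for Deletion and Editing, and from the smallest for Completion. The optimum is zero precisely when an $H$-free realization exists.

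Our instances rely on the freedom to place optional pairs anywhere. A natural next question is the classification of the partitioned probe problem, where the optional pairs are all the pairs inside one given vertex set.
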